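\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\newcommand{\mA}{\mathsf A}

\title[Additive functions at consecutive shifted primes]
{On the characterization of the logarithm\\ by consecutive shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a real additive function, $a$ a nonzero integer and $p_n$ the
$n$th prime. We prove that the differences $f(p_{n+1}+a)-f(p_n+a)$ are
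bounded below if and only if $f(m)=c\log m+O(1)$ on the integers $m$ coprime
to $a$. We also determine all $f$ for which their lower limit is
nonnegative. This carries the classical characterizations of the logarithm
due to Erd\H os, K\'atai, M\'at\'e and Wirsing from consecutive integers to
consecutive shifted primes, with no assumption on the size of $f$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A function $f:\mathbb N\to\mathbb R$ is \emph{additive} if $f(mn)=f(m)+f(n)$
for coprime $m$ and $n$, and \emph{completely additive} if this holds for
all $m$ and $n$. The functions $c\log n$ are additive and hardly change from
one integer to the next. In 1946, Erd\H os \cite{ERD} showed that such
regularity singles them out: an additive function that is nondecreasing, or
that satisfies $f(n+1)-f(n)\to0$, is of the form $c\log n$. K\'atai
\cite{KAT67} and M\'at\'e \cite{MAT} proved that it is enough to assume
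\[
 \liminf_{n\to\infty}\,\big(f(n+1)-f(n)\big)\ge0 .
\]
Wirsing \cite{WIR70}, confirming a conjecture of Erd\H os, proved that if
the differences $f(n+1)-f(n)$ are bounded then $f(n)=c\log n+O(1)$. Later
developments are described by Mangerel \cite{MAN}.

In 1968, K\'atai \cite{KAT68} raised the problem of characterizing additive
functions by their values on the shifted primes $p+1$ alone. Elliott
\cite{ELL74} proved his conjecture that a completely additive function
vanishing on this set vanishes identically. Much of the global theory has
since been extended to shifted primes. There are theorems on growth by
Wirsing \cite{WIR80}, on limiting distributions by Hildebrand \cite{HIL89}
and on concentration by Elliott \cite{ELL94}; see also \cite{TWO} for recent
work on mean values.

The local theory concerns the differences
\[
 \Delta_n=f(p_{n+1}+a)-f(p_n+a),
\]
where $p_n$ is the $n$th prime, $a\ne0$ is a fixed integer and $n$ is large
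enough for these to be defined. Here much less is known. The classical
arguments compare the pair $n,n+1$ with its multiples, whereas a multiple of
a shifted prime is seldom a shifted prime. Using the Maynard--Tao sieve
\cite{MAY} in the form that gives consecutive primes \cite{BFT}, Pollack and
Thompson \cite{PT} found arbitrarily long increasing and decreasing runs in
the values of $\phi$, $\sigma$, $\omega$ and $\tau$ at the numbers $p_n-1$.
Their proof relies on knowing these four functions at large primes. For a
general additive function it has, to our knowledge, remained open even
whether $\Delta_n\to0$ forces $f$ to be essentially a logarithm.

We settle this question, and obtain the analogue of Wirsing's theorem under
a one-sided hypothesis.

\begin{theorem}\label{thm:1.1}
Let $f$ be a real additive function and let $a\ne0$. The sequence
$(\Delta_n)$ is bounded below if and only if there is a real number $c$ such
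that
\[
 f(m)=c\log m+O(1)\qquad\text{for all $m$ with }(m,a)=1 .
\]
\end{theorem}

The coprimality condition is needed, since a prime factor of $a$ divides
$p+a$ for only one prime $p$. For completely additive functions the bounded
term disappears.

\begin{corollary}\label{cor:1.2}
If $f$ is completely additive and is not a constant multiple of the
logarithm, then for $a=\pm1$ we have
\[
 \liminf_{n\to\infty}\Delta_n=-\infty
 \qquad\text{and}\qquad
 \limsup_{n\to\infty}\Delta_n=+\infty .
\]
In particular, $f$ is not monotone on the set of numbers $p+1$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thm:1.1} applies to $f$ or to $-f$, so that
$g=f-c\log$ is bounded for some $c$. Since $g(m^j)=jg(m)$, we get $g=0$.
\end{proof}

We also have the analogue of the theorem of Erd\H os, K\'atai and M\'at\'e.
Put
\[
 \cD=\{d\in\mathbb N:(d,a)=1,\ 2\mid ad\},
\]
a set which contains $p+a$ for every large prime $p$.

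\begin{theorem}\label{thm:1.3}
Let $f$ be a real additive function and let $a\ne0$. Then
$\liminf\Delta_n\ge0$ if and only if there are real numbers $c$ and $c'$
such that
\[
 f(d)=c\log d+c'\qquad(d\in\cD).
\]
\end{theorem}

If $a$ is even then $1\in\cD$, so $c'=0$. If $a$ is odd, the constant $c'$
accounts for the indicator function of the even numbers, which is additive
and is constant on the large shifted primes.

\section{Notation}\label{sec:2}

The letters $p$ and $q$ denote primes. We write $\log_j$ for the $j$-fold
iterated logarithm and $P^+(n)$ for the largest prime factor of $n$. The
symbols $\mu$, $\phi$, $\Lambda$, $\psi(x)$ and $\psi(x;r,b)$ have their
usual meanings.

The \emph{mass} of a set $\cE$ of primes is $\sum_{q\in\cE}1/q$. With the
absolute constant $\eta$ of Proposition \ref{prop:4.4}, we put
\[
 \cQ(y)=\{q:y^\eta<q\le y\}.
\]
By Mertens' theorem, this set has mass $\log(1/\eta)+o(1)$.

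In Sections \ref{sec:5}--\ref{sec:7}, $x$ is a large real number, and
\[
 \cL=\log x,\qquad S=\log_2x,\qquad T=\cL^{1/2},
\]
\begin{equation}\label{eq:2.1}
 M(t;x)=\min_{|\tau|\le x}\ \sum_{q\le\sqrt x}
 \frac{1-\cos(tf(q)-\tau\log q)}{q}.
\end{equation}
Implied constants may depend on $a$ and $f$ unless we say otherwise.

\section{Outline of the proof}\label{sec:3}

Suppose that $\Delta_n\ge-K$ for all $n$. The difficulty is that we know
nothing about $f$ at large primes. We measure its irregularity there by a
quantity $V(y)$, the precision with which $f(q)$ can be approximated by a
multiple of $\log q$ for most $q\in\cQ(y)$.

In Section \ref{sec:4} we construct consecutive primes for which both
shifted values are a prescribed divisor times a bounded number of typical
primes from $\cQ(y)$. We use the Maynard--Tao sieve, with the congruence
conditions of Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} to make the
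primes consecutive. Divisors of the shifted primes are imposed as in
\cite{PT}, and the cofactors are made almost prime as in \cite{PIN,POLY}.
The divisors have to be as large as a power of $y$, and for this we need a
Bombieri--Vinogradov theorem of Banks, Freiberg and Maynard \cite{BFM}.

In Section \ref{sec:5} we deduce that either $f-c\log$ is bounded on $\cD$,
or $V(y)$ grows at least about as fast as $\log y$. In the second case $f$
fluctuates on many well separated scales. Consequently there are very few
$|t|\le1/T$ for which $e^{itf(n)}$ resembles some $n^{i\tau}$, that is, for
which $M(t;x)$ is small. The Fourier argument used at each scale follows the
work of Hal\'asz \cite{HAL} and Ruzsa \cite{RUZ} on concentration functions.

In Section \ref{sec:6} we show that there are nevertheless many such $t$. We
form a bipartite graph in which an integer $m$ is joined to a short interval
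containing a multiple $bm$. When $bm$ is a shifted prime, the hypothesis on
$\Delta_n$ ties $f(m)$ to a number that depends only on $b$ and the
interval. Only about one edge in $\log x$ is of this kind. We enclose these
edges in a slightly larger sifted set of edges, which is close to the full
graph in operator norm after normalization. It follows that $f$ is fairly
concentrated on \emph{all} the integers of many short intervals, and the
Matom\"aki--Radziwi\l\l{} theorem \cite{MR,MRT} supplies the required values
of $t$.

Passing from the primes to a pseudorandom majorant is the transference idea
of Green and Tao \cite{GT}; it is applied to dilates of shifted primes in
\cite{GEO}. Graphs built from dilations are used in \cite{HR,OAI}, and the
Matom\"aki--Radziwi\l\l{} theorem was applied to additive functions in
\cite{MAN}. The spectral estimate that we need is elementary, and we prove
it in full.

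\section{Consecutive shifted primes with prescribed divisors}\label{sec:4}

\subsection{Preliminaries}

The following is \cite[Theorem 4.2]{BFM}. The lower bound for $Z$ comes from
\cite[Lemma 4.1]{BFM}.

\begin{theorem}[Banks--Freiberg--Maynard]\label{thm:4.1}
For every $C>0$ there is $\epsilon_0>0$ with the following property. For
each large $N$ there is a number $Z$, which is either $1$ or a prime
$\gg\log_2N$, such that
\[
 \sum_{\substack{r<N^{1/3}\\A\mid r,\ (r,Z)=1}}\max_{(b,r)=1}
 \Big|\psi(N;r,b)-\frac{\psi(N)}{\phi(r)}\Big|
 \ll_C\frac{N}{\phi(A)(\log N)^C}
\]
for all squarefree $A<N^{\epsilon_0}$ with
$P^+(A)<N^{\epsilon_0/\log_2N}$.
\end{theorem}

In this section $y$ tends to infinity, and
\[
 w=\log_3y,\qquad W=\prod_{p\le w}p,\qquad B=\frac{\phi(W)}W\log y .
\]

\begin{lemma}\label{lem:4.2}
Let $F_l,G_l$ $(1\le l\le\kappa)$ be fixed smooth compactly supported
functions on $[0,\infty)$. Let $U$ be an integer coprime to $W$ with
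$\sum_{p\mid U}1/p=o(1)$. Put
\[
 \Sigma=\sum_{e_1,e_1',\ldots,e_\kappa,e_\kappa'}\ \prod_{l=1}^\kappa
 \frac{\mu(e_l)\mu(e_l')}{[e_l,e_l']}
 F_l\Big(\frac{\log e_l}{\log y}\Big)G_l\Big(\frac{\log e_l'}{\log y}\Big),
\]
where $[e_1,e_1'],\ldots,[e_\kappa,e_\kappa'],WU$ are required to be
pairwise coprime.

\textup{(i)} We have
$\Sigma=\big(\prod_l\int_0^\infty F_l'G_l'+o(1)\big)B^{-\kappa}$. This
remains true with the denominators $\phi([e_l,e_l'])$.

\textup{(ii)} Let $p\nmid WU$, and for one index $l$ replace $[e_l,e_l']$ by
$[p,e_l,e_l']$, both in the denominator and in the coprimality condition.
Uniformly in $p$, the resulting sum is
\[
 \ll\frac1p\bigg(\Big(\frac{\log p}{\log y}\Big)^2+\frac1{\log y}\bigg)
 B^{-\kappa}.
\]
\end{lemma}

\begin{proof}
For $U=1$, part (i) is \cite[Lemma 4.1]{POLY}. In the proof given there,
Fourier inversion expresses $\Sigma$ as the integral, against a fixed
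rapidly decaying function of $(\xi_l,\xi_l')_{l\le\kappa}$, of
$\prod_{p\nmid W}E_p$. Here
\[
 E_p=1-\frac1p\sum_{l=1}^\kappa\big(p^{-s_l}+p^{-s_l'}-p^{-s_l-s_l'}\big),
 \qquad s_l=\frac{1+i\xi_l}{\log y},\quad s_l'=\frac{1+i\xi_l'}{\log y}.
\]
Every subproduct is $O((\log y)^{3\kappa})$, so the region where some
variable exceeds $\sqrt{\log y}$ in absolute value contributes
$O((\log y)^{-\kappa-1})$. In the remaining region the product is shown to
be
\[
 (1+o(1))B^{-\kappa}\prod_{l=1}^\kappa
 \frac{(1+i\xi_l)(1+i\xi_l')}{2+i\xi_l+i\xi_l'} .
\]
Since $E_p=1+O(1/p)$, omitting the primes that divide $U$ changes the
product by a factor $1+o(1)$. The same holds with the denominators
$\phi([e_l,e_l'])$, and (i) follows. In (ii), the single factor $E_p$ is
replaced by
\[
 p^{-1}(1-p^{-s_l})(1-p^{-s_l'})\ll p^{-1}|s_ls_l'|(\log p)^2 ,
\]
which is also $O(1/p)$. Integrating over the two regions gives (ii).
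\end{proof}

\begin{lemma}\label{lem:4.3}
Let $d\in\cD$, and let $D$ be a positive multiple of $ad$. There is an
integer $u$ with $(u-a,D)=1$ such that every integer congruent to $u$ modulo
$D^2$ has the form $dm$ with $(m,D)=1$.
\end{lemma}

\begin{proof}
Modulo each prime power $p^e\,\|\,D^2$, take $u\equiv d$ if $p\mid d$, take
$u\equiv1$ if $p\mid a$, and take $u\equiv-a$ otherwise. In the last case
$p$ is odd, so $p\nmid u-a$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:4.4}
There are absolute constants $k\ge2$ and $\eta,\delta,\epsilon\in(0,1/10)$,
and for each large $y$ a number $Z=Z(y)$ equal to $1$ or a prime, such that
the following holds. Fix $d_1,\ldots,d_k\in\cD$, and let $y$ be sufficiently
large in terms of these numbers and $a$. Let $A_1,\ldots,A_k\le y^\epsilon$
be pairwise coprime squarefree integers, coprime to $Z$, all of whose prime
factors lie in
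\[
 \big[(\log y)^2,\ y^{1/(\log_2y)^2}\big].
\]
Let $\cE\subseteq\cQ(y)$ have mass at most $\delta$. Then there are indices
$i<j$ and consecutive primes $p'>p>\sqrt y$ with
$p'-p\ll_{a,d_1,\ldots,d_k}1$ such that
\[
 p+a=d_iA_im,\qquad p'+a=d_jA_jm',
\]
where each of $m$ and $m'$ is a product of at most $1/\eta$ distinct primes
from $\cQ(y)\setminus\cE$.
\end{proposition}

\begin{proof}
\emph{The constants.} By \cite[Lemma 4.6]{BFM}, which rests on
\cite[Proposition 4.3]{MAY}, we can fix $k$ and a function $F_0$ on
$[0,\infty)^k$ with the following properties. It is a finite linear
combination of products of smooth functions of one variable, each product
being supported in $t_1+\cdots+t_k\le1/10$. Moreover, the integrals
\[
 I=\int(\partial_1\cdots\partial_kF_0)^2,\qquad
 J_i=\int\Big(\int_0^\infty\partial_1\cdots\partial_kF_0\,dt_i\Big)^2,
\]
the second taken over the variables other than $t_i$, satisfy
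$J_1+\cdots+J_k\ge3I>0$. Fix a smooth function $G$ on $[0,\infty)$,
supported in $[0,1]$, with $G(0)=1$. Put $\Gamma=\int_0^1G'(t)^2dt$ and
$\gamma=1/(100k^2)$, and let
\[
 F(t_1,\ldots,t_{2k})=F_0(t_1,\ldots,t_k)\prod_{i=1}^kG(t_{k+i}/\gamma).
\]
Let $N=y/2$, and take $\epsilon_0$ and $Z$ from Theorem \ref{thm:4.1} with
$C=100k^2$. We choose $\eta$ and then $\delta$ below, and we put
$\epsilon=\min\{\epsilon_0,\eta\}/(4k)$.

\emph{The progression.} Let $D=|a|d_1\cdots d_k\prod_{p\le2k}p$, and let
$u_i$ be given by Lemma \ref{lem:4.3} with $d=d_i$. Fix integers
$0<h_1<\cdots<h_k$, more than $|a|$ apart, with $h_i\equiv u_i-a\pmod{D^2}$.
Then the $2k$ numbers $h_i$ and $h_i+a$ are distinct. Put $A=A_1\cdots A_k$
and
\[
 L_i(n)=n+h_i,\qquad L_{k+i}(n)=\frac{n+h_i+a}{d_iA_i}\qquad(1\le i\le k).
\]
We impose the following congruences on $n$.
\begin{itemize}
\item We take $n\equiv0\pmod{D^2}$, and $n\equiv-h_i-a\pmod{A_i}$ for each
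$i$.
\item To each integer $h\in(h_1,h_k)$ not of the form $h_i$ or $h_i+a$ we
assign its own fixed prime $\ell_h>D+h_k+|a|$, and we take
$n\equiv-h\pmod{\ell_h}$.
\item Every other prime $p\le w$ exceeds $2k$. We choose $n$ modulo $p$ so
that $p$ divides none of the numbers $n+h_i$ and $n+h_i+a$.
\end{itemize}
For large $y$ these define a residue class modulo
$Q=AD^2\prod_{p\le w,\,p\nmid D}p$. We have $Q\le y^{\eta/3}$,
$Q/A\ll(\log_2y)^2$, $(Q,Z)=1$ and $\sum_{p\mid AZ}1/p=o(1)$.

On this class the $L_l(n)$ are integers coprime to $W$, and a prime factor
of $A_i$ can divide only $L_{k+i}(n)$. Modulo a prime $p\nmid WA$, the $2k$
forms have distinct roots.

\emph{The weights.} For $1\le n\le N$ in our class, put
\[
 \nu(n)=\bigg(\sum_{\substack{e_l\mid L_l(n)\\(e_l,AZ)=1}}
 \mu(e_1)\cdots\mu(e_{2k})\,
 F\Big(\frac{\log e_1}{\log y},\ldots,\frac{\log e_{2k}}{\log y}\Big)
 \bigg)^2 .
\]
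Note that $\nu(n)\le y^{o(1)}$, and that only tuples with
$e_1\cdots e_{2k}\le y^{0.105}$ contribute. Expanding the square and
applying Lemma \ref{lem:4.2}(i) with $U=AZ$, we find that
\begin{equation}\label{eq:4.1}
 \sum_n\nu(n)=(I+o(1))\Big(\frac\Gamma\gamma\Big)^k\frac NQB^{-2k}.
\end{equation}

Let $\nu_i(n)$ be defined like $\nu(n)$, but with the restriction $e_i=1$.
The two weights agree when $n+h_i$ is a prime exceeding $y^{1/10}$, so
\[
 \sum_{n+h_i\text{ prime}}\nu(n)\ge
 \frac1{\log y}\sum_n\Lambda(n+h_i)\nu_i(n)-y^{1/2+o(1)} .
\]
On expanding $\nu_i$ we obtain sums of $\Lambda$ over reduced classes to
moduli $Qr<N^{1/3}$ with $r$ squarefree and $(Qr,Z)=1$. Each $r$ arises at
most $(6k)^{\omega(r)}$ times. By the Cauchy--Schwarz inequality, the
trivial bound $O(N\log N/\phi(Qr))$ and Theorem \ref{thm:4.1}, the error
terms add up to
\[
 \ll\frac{N}{\phi(A)}(\log y)^{18k^2+1-C/2}=o\Big(\frac NQB^{-2k}\Big).
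\]
We evaluate the main term by Lemma \ref{lem:4.2}(i) with $\kappa=2k-1$.
Since $Q/\phi(Q)\sim W/\phi(W)$, this gives
\[
 \sum_{n+h_i\text{ prime}}\nu(n)\ge
 (J_i+o(1))\Big(\frac\Gamma\gamma\Big)^k\frac NQB^{-2k}.
\]

Now choose $n$ at random, with probability proportional to $\nu(n)$. The
expected number of primes among the $n+h_i$ is at least $3-o(1)$. Hence at
least two of them are prime with probability at least $1/k$.

\emph{Four unlikely events.}

(a) Some $L_l(n)$ has a prime factor $p\le y^\eta$. If $p\mid AZ$, the
condition $p\mid L_l(n)$ allows at most one of the $p$ classes modulo $pQ$
contained in our class, and $p$ divides none of the $e_1,\ldots,e_{2k}$. The
proof of \eqref{eq:4.1} then shows that the probability is $O(1/p)$, so
these primes contribute $o(1)$ in all. By Lemma \ref{lem:4.2}(ii), the
primes $p\nmid WAZ$ contribute $O(\eta^2)+o(1)$, where the implied constant
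depends only on $F$. We fix $\eta$ so small that (a) has probability at most
$1/(10k)+o(1)$.

(b) Some $L_{k+i}(n)$ has no prime factor up to $y^{1/10}$. For such $n$,
the weight is unchanged if we replace $G(t_{k+i}/\gamma)$ by $G(10t_{k+i})$.
The proof of \eqref{eq:4.1} applies to the new weight, with one factor
$\Gamma/\gamma$ replaced by $10\Gamma$. Hence (b) has probability at most
$10k\gamma+o(1)=1/(10k)+o(1)$.

(c) Neither (a) nor (b) occurs, but some $L_{k+i}(n)$ has a prime factor
$q\in\cE$. As (a) fails, $\nu(n)\ll_\eta1$. As (b) also fails, $L_{k+i}(n)$
has a prime factor in $(y^\eta,y^{1/10}]$, and so $q\le y^{1-\eta}$. For
fixed $i$ and $q$, the integer $n$ runs through a progression of length
$N/(Qq)+O(1)$, which is at least $y^{\eta/2}$. It avoids $2k$ classes modulo
each prime $p\in(w,y^\eta]$ with $p\nmid A$. By the upper bound sieve
\cite[Theorem 2.2]{HRI}, the number of such $n$ is
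$\ll_\eta NB^{-2k}/(Qq)$. Thus (c) has probability $O_\eta(\delta)$, where
the constant does not depend on $a$ or the $d_i$. We fix $\delta$ so that
this is at most $1/(10k)$.

(d) Either $n\le\sqrt y$, or some $L_{k+i}(n)$ is divisible by $q^2$ with
$q>y^\eta$. There are $O(Ny^{-\eta}/Q+\sqrt y)$ such $n$, so (d) has
probability $o(1)$.

It follows that there is an $n$ for which two of the $n+h_i$ are prime and
none of (a)--(d) occurs. Each $n+h_i+a$ is then composite, as it has a prime
factor up to $y^{1/10}$. By the choice of the $\ell_h$, every prime between
$n+h_1$ and $n+h_k$ is therefore one of the $n+h_i$. Let $p=n+h_i$ and
$p'=n+h_j$ be the first two, and take $m=L_{k+i}(n)$ and $m'=L_{k+j}(n)$.
\end{proof}

\section{The values of $f$ at large primes}\label{sec:5}

Throughout this section we assume that $\Delta_n\ge-K$ for all $n$, where
$K\ge1$. The constants $k,\eta,\delta,\epsilon$ are those of Proposition
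\ref{prop:4.4}.

\subsection{A dichotomy}

For large $y$, let $V(y)$ be the least $V\ge0$ for which there is a real
number $\lambda$ such that the set
\begin{equation}\label{eq:5.1}
 \{q\in\cQ(y):|f(q)-\lambda\log q|>V\}
\end{equation}
has mass at most $\delta$. The minimum is attained, because $\cQ(y)$ is
finite and has mass greater than $\delta$. Let $\lambda(y)$ be a
corresponding value of $\lambda$, and put $g_y=f-\lambda(y)\log$.

We apply Proposition \ref{prop:4.4} with $\cE$ equal to the set
\eqref{eq:5.1}. Then $|g_y(m)|$ and $|g_y(m')|$ are at most $V(y)/\eta$, and
\[
 -K\le f(p'+a)-f(p+a)
 =g_y(d_jA_jm')-g_y(d_iA_im)+\lambda(y)\log\frac{p'+a}{p+a}.
\]
So for all $d_i$ and $A_i$ as in that proposition, there are $i<j$ with
\begin{equation}\label{eq:5.2}
 g_y(d_i)+g_y(A_i)-g_y(d_j)-g_y(A_j)\le
 K+\frac{2V(y)}\eta+O_{d_1,\ldots,d_k}\Big(\frac{|\lambda(y)|}{\sqrt y}\Big).
\end{equation}

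\begin{lemma}\label{lem:5.1}
For large $y$ we have $\lambda(y)\ll V(y)+1$.
\end{lemma}

\begin{proof}
Fix $k$ elements of $\cD$, each at least twice the preceding one. Label them
$d_1,\ldots,d_k$ in increasing order if $\lambda(y)\ge0$, and in decreasing
order otherwise. With all $A_i=1$, the left side of \eqref{eq:5.2} is at
least $|\lambda(y)|\log2-O(1)$.
\end{proof}

\begin{lemma}\label{lem:5.2}
There is a constant $C_1$ such that the following holds. If $y$ is large and
$(\log y)^{3/\eta}\le z\le y^{1/(\log_2y)^2}$, then
\begin{equation}\label{eq:5.3}
 |g_y(q)|\le C_1(V(y)+1)\frac{\log z}{\log y}
\end{equation}
for all $q\in\cQ(z)$ outside a set of mass $O((\log y)^{-2})$. In
particular, $V(z)$ is at most the right side of \eqref{eq:5.3}.
\end{lemma}

\begin{proof}
Write $\beta$ for the right side of \eqref{eq:5.3}, and let
$n_0=\lfloor\epsilon\log y/(k\log z)\rfloor$. Suppose that $g_y(q)>\beta$
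for at least $k^2n_0$ primes $q\in\cQ(z)\setminus\{Z\}$. List them in
increasing order of $|g_y(q)|$, and cut off successive blocks of
$n_0,2n_0,\ldots,kn_0$ primes. The products over these blocks are
permissible values of the $A_i$. The values of $g_y$ at any two of these
products differ by at least
\[
 n_0\beta\ge C_1\epsilon(V(y)+1)/(2k).
\]
Label them so that $g_y(A_i)$ decreases with $i$, and let all the $d_i$
equal one fixed element of $\cD$. If $C_1$ is large enough, this contradicts
\eqref{eq:5.2} and Lemma \ref{lem:5.1}.

The same argument applies to the primes with $g_y(q)<-\beta$. So
\eqref{eq:5.3} fails for $O(\log y)$ primes, each of which exceeds
$z^\eta\ge(\log y)^3$.
\end{proof}

\begin{lemma}\label{lem:5.3}
Either $f-c\log$ is bounded on $\cD$ for some real $c$, or
\begin{equation}\label{eq:5.4}
 V(y)\gg\log y/\log_2y\qquad\text{for all large }y.
\end{equation}
\end{lemma}

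\begin{proof}
If $V(z)>1$ for all large $z$, then Lemma \ref{lem:5.2} with
$z=(\log y)^{3/\eta}$ gives \eqref{eq:5.4}.

Otherwise, by Lemma \ref{lem:5.1}, there is a sequence $y\to\infty$ along
which $V(y)\le1$ and $\lambda(y)$ tends to a limit $c$. Put $g=f-c\log$. We
take all $A_i=1$ in \eqref{eq:5.2} and pass to the limit. This shows that
for any $d_1,\ldots,d_k\in\cD$ there are $i<j$ with
$g(d_i)-g(d_j)\le K+2/\eta$. If $g$ were unbounded on $\cD$, we could choose
the $d_i$ with $g(d_i)-g(d_{i+1})>K+2/\eta$ for every $i<k$, which is a
contradiction.
\end{proof}

\subsection{Fluctuations on many scales}

Define
\[
 \rho_y(t,\tau)=\bigg(\sum_{q\in\cQ(y)}
 \frac{|e^{i(tf(q)-\tau\log q)}-1|^2}{q}\bigg)^{1/2}.
\]
By Minkowski's inequality,
\begin{equation}\label{eq:5.5}
 \rho_y(t\pm t',\tau\pm\tau')\le\rho_y(t,\tau)+\rho_y(t',\tau').
\end{equation}
Suppose that $\exp(\cL^{4/5})\le y\le x$ and $|\tau|\le12x$. The
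Vinogradov--Korobov zero-free region for $\zeta(s)$ gives
\[
 \sum_{q\le u}q^{-i\tau}\log q=\frac{u^{1-i\tau}}{1-i\tau}
 +O\big(u\exp(-\cL^{1/10})\big)\qquad(y^\eta\le u\le y).
\]
By partial summation,
\begin{equation}\label{eq:5.6}
 \rho_y(0,\tau)^2=2\int_\eta^1\frac{1-\cos(v\tau\log y)}{v}\,dv+o(1),
\end{equation}
and the integral is $\asymp\min\{1,(\tau\log y)^2\}$.

\begin{lemma}\label{lem:5.4}
There is an absolute constant $\delta_1>0$ such that the following holds for
large $x$. Let $\exp(\cL^{4/5})\le y\le x$ and $V(y)>0$, and let $I$ be an
interval of length $|I|\ge5/V(y)$. Then the set of $t\in I$ such that
$\rho_y(t,\tau)\le\delta_1$ for some $|\tau|\le2x$ has measure at most
$\frac34|I|$.
\end{lemma}

\begin{proof}
Suppose that the measure is larger, and put $U=|I|/2$. Then the set meets
its translate by any $u\in[0,U]$. By \eqref{eq:5.5}, for each such $u$ there
is a number $\tau(u)$ with $|\tau(u)|\le4x$ and
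$\rho_y(u,\tau(u))\le2\delta_1$. If $u,v,u+v\in[0,U]$, then
\[
 \rho_y\big(0,\tau(u+v)-\tau(u)-\tau(v)\big)\le6\delta_1 .
\]
For small $\delta_1$ and large $x$, \eqref{eq:5.6} now shows that
$|\tau(u+v)-\tau(u)-\tau(v)|\le\beta$, where $\beta\ll\delta_1/\log y$. All
implied constants in this proof are absolute.

Put $\lambda=\tau(U)/U$ and $r(u)=\tau(u)-\lambda u$, and let $R$ be the
supremum of $|r|$ on $[0,U]$, which is finite. For $u\le U/2$ we have
$2|r(u)|\le|r(2u)|+\beta\le R+\beta$. For $u>U/2$ we have
$|r(u)|\le|r(U-u)|+\beta$, because $r(U)=0$. Hence $R\le3\beta$. By
\eqref{eq:5.5} and \eqref{eq:5.6}, it follows that
$\rho_y(u,\lambda u)\ll\delta_1$ throughout $[0,U]$.

We square this bound and average over $u$. If $|g|>2/U$, the mean of
$|e^{iug}-1|^2$ over $[0,U]$ is at least $1$. So the primes $q\in\cQ(y)$
with $|f(q)-\lambda\log q|>2/U$ have mass $O(\delta_1^2)$, which is at most
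$\delta$ if $\delta_1$ is small enough. Then $V(y)\le2/U\le\frac45V(y)$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:5.5}
Suppose that \eqref{eq:5.4} holds, and fix $C>0$. For all large $x$, the set
of $|t|\le1/T$ with $M(t;x)\le C\log S$ has measure at most $S^{-C}/T$.
\end{proposition}

\begin{proof}
Let $J=\lfloor S/(30\log S)\rfloor$, and define $y_1<\cdots<y_{J+1}$ by
\[
 \log y_s=\cL S^{-3(J+2-s)} .
\]
These numbers lie in $[\exp(\cL^{4/5}),\sqrt x]$, and the sets $\cQ(y_s)$
are disjoint. Write $V_s$, $\lambda_s$ and $\rho_s$ for $V(y_s)$,
$\lambda(y_s)$ and $\rho_{y_s}$. By \eqref{eq:5.4} we have $V_s\ge10T$. By
Lemma \ref{lem:5.2} we have $V_s\ll V_{s+1}/S^3$, and
\begin{equation}\label{eq:5.7}
 f(q)-\lambda_{s+1}\log q\ll V_{s+1}/S^3
\end{equation}
for all $q\in\cQ(y_s)$ outside a set of mass $o(1)$. Let $\ell_s$ be the
integral power of $2$ in $[5/V_s,10/V_s)$, so that
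$1/T\ge\ell_1>\ell_2>\cdots>\ell_{J+1}$.

For $s\le J$, let $R_s$ be the union of the dyadic intervals of length
$\ell_{s+1}$ that contain a point $t$ with $\rho_s(t,\tau)\le\delta_1/2$ for
some $|\tau|\le x$. If $|u|\le\ell_{s+1}$, then
$\rho_s(u,u\lambda_{s+1})=o(1)$ by \eqref{eq:5.7}, and $u\lambda_{s+1}\ll1$
by Lemma \ref{lem:5.1}. So by \eqref{eq:5.5}, every $t\in R_s$ satisfies
$\rho_s(t,\tau)\le\delta_1$ for some $|\tau|\le2x$. By Lemma \ref{lem:5.4},
$R_s$ fills at most three quarters of each dyadic interval of length
$\ell_s$.

Let $n(t)$ be the number of $s\le J$ with $t\in R_s$. The sets
$R_1,\ldots,R_{s-1}$ are unions of dyadic intervals of length $\ell_s$. We
may therefore integrate out the factors $1+\mathbf 1_{R_s}$ of $2^{n(t)}$
one at a time, starting from $s=J$. Covering $[-1/T,1/T]$ by dyadic
intervals of length $\ell_1$, we obtain
\[
 \int_{-1/T}^{1/T}2^{n(t)}\,dt\le\frac4T\Big(\frac74\Big)^J .
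\]

If $M(t;x)\le C\log S$, then $\sum_s\rho_s(t,\tau)^2\le2C\log S$ for some
$|\tau|\le x$. Hence $n(t)\ge J-O(\log S)\ge0.9J$. Since
$\frac74\cdot2^{-0.9}<0.94$, the set of such $t$ has measure at most
$4(0.94)^J/T$. This suffices, as $J/\log S\to\infty$.
\end{proof}

\section{From shifted primes to short intervals}\label{sec:6}

For large real $u$, put $\Phi(u)=f(p+a)$, where $p$ is the largest prime
with $p+a\le u$. The jumps of the step function $\Phi$ are the numbers
$\Delta_n$.

\subsection{Preliminaries}

We use the Maynard--Tao theorem for linear forms (see \cite{MAY2}, or the
statement in \cite{BFT}). It provides an absolute constant $k_0$ with the
following property. Take $k_0$ pairwise nonproportional integral linear
forms with positive leading coefficients, whose product has no fixed prime
divisor. Then at least two of the forms are prime at infinitely many
positive integers.

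\begin{lemma}\label{lem:6.1}
If $\Delta_n\ge-K$ for all $n$, then there are arbitrarily large $x$ for
which
\begin{equation}\label{eq:6.1}
 \text{the total variation of $\Phi$ on $[x,8x]$ is }O(x/\log x).
\end{equation}
\end{lemma}

\begin{proof}
Fix a prime $\ell\ge11$ with $\ell\nmid a$. Put $u=2\ell|a|t+u_0$, where
$u_0=1$ if $a$ is even and $u_0=2$ if $a$ is odd. Consider the forms
$\ell^iu-a$ $(1\le i\le k_0)$ in the variable $t$. They are always coprime
to $2\ell a$, and they are coprime to any other prime $p$ when $p\mid u$. So
there are arbitrarily large $u$, and indices $i<j$, for which $p=\ell^iu-a$
and $p'=\ell^ju-a$ are both prime. As $(u,\ell)=1$, we have
\[
 \sum_{p\le p_n<p'}\Delta_n=f(\ell^j)-f(\ell^i)\ll1 .
\]
Now use $|\Delta_n|\le\Delta_n+2K$ and Chebyshev's bound, and take $x=p+a$.
\end{proof}

Next we recall the integers with typical factorization from \cite{MR}. Put
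$P_1=\exp(\sqrt S)$ and $Q_1=\cL^{1/20}$, and for $i\ge2$ put
\[
 \log P_i=i^{4i}(\log Q_1)^{i-1}\log P_1,\qquad
 \log Q_i=i^{4i+2}(\log Q_1)^i .
\]
Let $\cT$ be the set of integers that have a prime factor in $[P_i,Q_i]$ for
every $i$ with $\log Q_i\le(\frac34\cL)^{1/2}$. Note that
\begin{equation}\label{eq:6.2}
 \sum_i\frac{\log P_i}{\log Q_i}\ll S^{-1/2}.
\end{equation}
The following is a weak form of \cite[Theorem A.2]{MRT}, applied to the
multiplicative function $e^{itf}$. In the notation of that paper we take
$X_0=x^{3/4}$ and $\eta=1/12$. The quantity $M(e^{itf};X')$ defined there is
at least our $M(t;x)$.

\begin{theorem}[Matom\"aki--Radziwi\l\l--Tao]\label{thm:6.2}
Uniformly for $x/\cL^2\le X'\le x$, $Q_1\le h\le\cL$ and real $t$,
\[
 \frac1{X'}\int_{X'}^{2X'}\bigg|\frac1h
 \sum_{\substack{z<m\le z+h\\m\in\cT}}e^{itf(m)}\bigg|^2dz
 \ll e^{-M(t;x)/10}+e^{-\sqrt S/20}.
\]
\end{theorem}

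The rest of this section is devoted to the following counterpart of
Proposition \ref{prop:5.5}.

\begin{proposition}\label{prop:6.3}
If $x$ is large and \eqref{eq:6.1} holds, then the set of $|t|\le1/T$ with
$M(t;x)\le1100\log S$ has measure $\gg S^{-53}/T$.
\end{proposition}

\subsection{The graph}

Put
\[
 j=\lceil S^{20}\rceil,\qquad r=\lfloor1.1\,S/\log j\rfloor,\qquad Y=jS^2,
\]
so that
\[
 j^r=\cL^{1.1+o(1)},\qquad Y^r=\cL^{1.21+o(1)},\qquad 2^r=\cL^{o(1)} .
\]
Choose disjoint sets $\cP_1,\ldots,\cP_r$, each consisting of $2j$ primes in
$(Y,2Y]$. There are $\binom{2j}j^r$ squarefree integers formed by taking $j$
primes from each $\cP_i$, and they lie in $jr$ dyadic ranges. Let $\cV$
consist of those in the most popular range $(v_0,2v_0]$. Then
$|\cV|\ge\binom{2j}j^r/(jr)$, and $2v_0\le\exp(S^{22})$.

A \emph{transversal} of $v\in\cV$ is a divisor $b$ of $v$ with exactly one
prime factor in each $\cP_i$. Each $v$ has $j^r$ transversals, all of size
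$\cL^{1.21+o(1)}$. There are at most $\binom{2j}{j-1}^r\le jr|\cV|$ possible
quotients $u=v/b$, and each of them arises from at most $(j+1)^r$ elements
$v$.

Put $\sigma=\cL^{1.31}/v_0$ and $X_1=\lceil x/v_0\rceil$, and let $X$ be
uniformly distributed in $[X_1,2X_1)$. For $v\in\cV$, the interval
$[vX,vX+v\sigma]$ lies in $[x,8x]$ and has length $\asymp\cL^{1.31}$. For
each quotient $u$ we have $u\sigma=\cL^{0.1+o(1)}$. Let
\[
 \cU=\{(u,m):u\text{ is a quotient},\ m\in\mathbb Z,\ uX<m\le uX+u\sigma\}.
\]
A \emph{triple} $(v,b,m)$ consists of $v\in\cV$, a transversal $b$ of $v$
and an integer $m$ with $(v/b,m)\in\cU$. We call it an \emph{edge}, joining
$v$ to $(v/b,m)$, if
\begin{equation}\label{eq:6.3}
 \gcd(m,v/b)=1\qquad\text{and}\qquad\gcd(bm-a,v)=1 .
\end{equation}
This defines a bipartite graph on $\cU\sqcup\cV$, in which all degrees are
at most $D=\cL^{1.21}$. If $H=\sum_{v,b}v\sigma/b$ denotes the expected
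number of triples, then
\begin{equation}\label{eq:6.4}
 H=|\cV|\,\cL^{1.2+o(1)}\qquad\text{and}\qquad
 |\cU|\le|\cV|\,\cL^{0.1+o(1)} .
\end{equation}

Put $z_0=\exp(S^{26})$ and $z_1=x^{1/S^{27}}$, and let
\[
 \theta=\prod_{z_0<p\le z_1}\Big(1-\frac1p\Big)\asymp\frac{S^{53}}{\cL}.
\]
An edge $e=(v,b,m)$ is \emph{sifted} if $bm-a$ has no prime factor in
$(z_0,z_1]$. Let $\chi_e$ be the indicator of this event. Let $\mA$ be the
symmetric matrix indexed by $\cU\sqcup\cV$ whose entry at an edge $e$ is
$\chi_e-\theta$, and whose other entries vanish.

\begin{lemma}\label{lem:6.4}
The operator norm of $\mA$ satisfies $\EE\|\mA\|\le\cL^{0.105+o(1)}$.
\end{lemma}

\begin{proof}
We condition on the fractional part of $X$. Then $n=\lfloor X\rfloor$ is
uniform on $X_1$ consecutive integers. Write $m=un+m_0$. Neither the range
of $m_0$ nor the conditions \eqref{eq:6.3} depend on $n$, so we may regard
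the graph as fixed.

To each edge corresponds the linear form
\[
 bm-a=vn+(bm_0-a),
\]
which is primitive by \eqref{eq:6.3}. The form determines the edge, because
$b=\gcd(bm,v)$. Distinct edges therefore give nonproportional forms. The
determinant of two of these forms is $O(v_0^2)$, which is less than $z_0$.
So modulo each prime $p>z_0$, every form has exactly one root, and different
forms have different roots.

Let $\kappa=\lceil S^{23}\rceil$. We claim that for any $s\le2\kappa$
distinct edges,
\begin{equation}\label{eq:6.5}
 \EE\,\chi_{e_1}\cdots\chi_{e_s}=\theta^s+O(\exp(-S^{25})).
\end{equation}
To see this, use inclusion--exclusion over the primes in $(z_0,z_1]$,
truncated by the Bonferroni inequalities at products of
$R=\lceil S^{26}\rceil$ primes. This involves $O((2\kappa z_1)^R)=x^{o(1)}$
residue classes, each of which contributes an error $O(1/X_1)$, and
$X_1=x^{1-o(1)}$. Since $\sum_{z_0<p\le z_1}s/p\le3S^{24}$, the truncation
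costs at most $(3S^{24})^R/R!\le e^{-R}$. The main term is
\[
 \prod_{z_0<p\le z_1}(1-s/p)=\theta^s\big(1+O(s^2/z_0)\big),
\]
and \eqref{eq:6.5} follows.

Now $\|\mA\|^{2\kappa}\le\operatorname{tr}\mA^{2\kappa}$. The trace is the
sum, over closed walks of length $2\kappa$, of the product of the entries
along the walk. The number $N_0$ of vertices is at most $\exp(2S^{22})$, so
there are at most $\exp(O(S^{24}))$ walks. On expanding each product and
using \eqref{eq:6.5}, we see that the expected trace changes by $o(1)$ if
the $\chi_e$ are replaced by independent Bernoulli variables of mean
$\theta$.

For independent variables, a walk contributes nothing unless it uses each of
its edges at least twice. In that case it has $s\le\kappa$ distinct edges
and contributes at most $\theta^s$. At every step such a walk takes either a
new edge or one of at most $\kappa$ old ones. So for a given $s$ there are
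at most $N_0(\kappa+1)^{2\kappa}D^s$ of these walks. As $\theta D\ge1$, we
get
\[
 \EE\|\mA\|^{2\kappa}\le\kappa N_0(\kappa+1)^{2\kappa}(\theta D)^\kappa+o(1).
\]
By H\"older's inequality,
$\EE\|\mA\|\ll\kappa\sqrt{\theta D}=\cL^{0.105+o(1)}$.
\end{proof}

We call a triple $(v,b,m)$ \emph{prime} if $bm-a$ is prime, $\gcd(m,v)=1$
and $m\in\cT$. Every prime triple is a sifted edge.

\begin{lemma}\label{lem:6.5}
The expected number of prime triples is at least $H/(2\cL)$.
\end{lemma}

\begin{proof}
Fix $v$ and $b$, and put $u=v/b$, $X'=uX_1$ and $h=u\sigma$. We have
$b\le\cL^2$, $\gcd(a,b)=1$ and $\phi(b)\sim b$. By the Siegel--Walfisz
theorem, $bm-a$ is prime for $(1+o(1))X'/\cL$ integers $m\in(X'+h,2X']$.

By the Brun--Titchmarsh inequality, the proportion of these $m$ having a
prime factor $q\mid v$ is $\ll\sum_{q\mid v}1/q\le jr/Y=o(1)$. By the upper
bound sieve, the proportion having no prime factor in $[P_i,Q_i]$ is
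$\ll\log P_i/\log Q_i$, for each $i$ in the definition of $\cT$. So by
\eqref{eq:6.2}, the proportion outside $\cT$ is $o(1)$.

Each of the remaining $m$ lies in $(uX,uX+h]$ with probability $h/X'$. Thus
the pair $v,b$ contributes at least $(1+o(1))h/\cL$, and we sum over $v$ and
$b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:6.3}]
Call $v\in\cV$ \emph{bad} if the variation of $\Phi$ on $[vX,vX+v\sigma]$
exceeds $T$. By \eqref{eq:6.1}, the expected variation is $O(\cL^{0.31})$.
So $v$ is bad with probability $O(\cL^{-0.19})$. If $N_1$ is the number of
triples with $v$ bad, then $\EE N_1\ll H\cL^{-0.19}$.

Label the vertices by
\[
 \alpha(u,m)=f(m)-f(u),\qquad \alpha(v)=\Phi(vX)-f(v).
\]
Since $v$ is squarefree, every triple satisfies
\begin{equation}\label{eq:6.6}
 \alpha(v/b,m)-\alpha(v)=f(m)+f(b)-\Phi(vX).
\end{equation}
For a prime triple we have $f(m)+f(b)=f(bm)=\Phi(bm)$. So \eqref{eq:6.6} is
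then at most $T$ in absolute value, unless $v$ is bad.

For $i\in\mathbb Z$, let $\cV_i$ be the set of $v\in\cV$ with label in
$[iT,(i+1)T)$. Let $\cU_i$ be the set of $(u,m)\in\cU$ with $m\in\cT$ and
with label in the same interval. Each prime triple is a sifted edge which
either has a bad endpoint or joins $\cU_i$ to $\cV_{i'}$ with $|i-i'|\le1$.

For any $\cU'\subseteq\cU$ and $\cV'\subseteq\cV$, the number of sifted
edges between them differs from $\theta$ times the number of all edges
between them by at most $\|\mA\|\sqrt{|\cU'||\cV'|}$. This holds for every
$X$, so the two sets may depend on $X$. Let $N_2$ be the number of triples
with $m\in\cT$ for which \eqref{eq:6.6} is at most $2T$ in absolute value.
We sum over $i$ and $i'$ and use the Cauchy--Schwarz inequality. This shows
that the number of prime triples is at most
\[
 \theta N_1+\theta N_2+4\|\mA\|\sqrt{|\cU||\cV|}.
\]
The first term has expectation $o(H/\cL)$. By \eqref{eq:6.4} and Lemma
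\ref{lem:6.4}, the last has expectation at most
$|\cV|\cL^{0.155+o(1)}=o(H/\cL)$. Lemma \ref{lem:6.5} therefore gives
$\EE N_2\gg HS^{-53}$.

It follows that for some $v$ and $b$, with $u=v/b$ and $h=u\sigma$,
\begin{equation}\label{eq:6.7}
 \EE\,\big|\{m\in\cT\cap(uX,uX+h]:|f(m)+f(b)-\Phi(vX)|\le2T\}\big|
 \gg hS^{-53}.
\end{equation}
The function
\[
 \xi\mapsto2T\int_{-1/T}^{1/T}(1-T|t|)e^{it\xi}\,dt
 =2\Big(\frac{\sin(\xi/2T)}{\xi/2T}\Big)^2
\]
is nonnegative, and exceeds $1$ for $|\xi|\le2T$. So the left side of
\eqref{eq:6.7} is at most
\[
 2T\int_{-1/T}^{1/T}\EE\,
 \bigg|\sum_{\substack{uX<m\le uX+h\\m\in\cT}}e^{itf(m)}\bigg|\,dt .
\]
Here $uX$ is uniform on $[X',2X')$, where $X'=uX_1=x\cL^{-1.21+o(1)}$, and
$h=\cL^{0.1+o(1)}$. By the Cauchy--Schwarz inequality and Theorem
\ref{thm:6.2},
\[
 S^{-53}\ll T\int_{-1/T}^{1/T}e^{-M(t;x)/20}\,dt+e^{-\sqrt S/40}.
\]
The last term, and the values of $t$ with $M(t;x)>1100\log S$, contribute
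$O(S^{-55})$. The integrand is at most $1$, so the remaining $t$ have
measure $\gg S^{-53}/T$.
\end{proof}

\section{Deduction of Theorems \ref{thm:1.1} and \ref{thm:1.3}}\label{sec:7}

In both theorems the stated form of $f$ is sufficient, because
$p_{n+1}/p_n\to1$ and $p_n+a\in\cD$ for large $n$. It remains to prove that
it is necessary.

\subsection*{Deduction of Theorem \ref{thm:1.1}}

Suppose that $\Delta_n\ge-K$ for all $n$. By Lemma \ref{lem:6.1} and
Proposition \ref{prop:6.3}, there are arbitrarily large $x$ for which the
set
\[
 \{|t|\le1/T:M(t;x)\le1100\log S\}
\]
has measure $\gg S^{-53}/T$. If \eqref{eq:5.4} held, then by Proposition
\ref{prop:5.5} this measure would be at most $S^{-1100}/T$. So
\eqref{eq:5.4} fails, and Lemma \ref{lem:5.3} shows that $g=f-c\log$ is
bounded on $\cD$ for some $c$.

If $m$ is coprime to $a$ but does not lie in $\cD$, then $a$ and $m$ are
odd. In that case $2m\in\cD$ and $g(m)=g(2m)-g(2)$. Hence $g$ is bounded on
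all integers coprime to $a$. \qed

\subsection*{Deduction of Theorem \ref{thm:1.3}}

Suppose that $\liminf\Delta_n\ge0$. By Theorem \ref{thm:1.1}, there is a $c$
for which $g=f-c\log$ is bounded on the integers coprime to $a$. By
considering products of primes at which $g$ has the same sign, we see that
$\sum_q|g(q)|<\infty$. Also,
\begin{equation}\label{eq:7.1}
 \liminf_{n\to\infty}\big(g(p_{n+1}+a)-g(p_n+a)\big)\ge0 .
\end{equation}

Fix $d_1,\ldots,d_k\in\cD$, and apply Proposition \ref{prop:4.4} with all
$A_i=1$ and $\cE=\emptyset$. As $y\to\infty$, both $g(m)$ and $g(m')$ tend
to $0$. So \eqref{eq:7.1} gives indices $i<j$ with $g(d_j)\ge g(d_i)$. Since
the $d_i$ are arbitrary, $g$ takes at most $k-1$ values on $\cD$.

This has two consequences. First, by \eqref{eq:7.1}, the sequence $g(p_n+a)$
is eventually nondecreasing, and hence is eventually equal to a constant
$c'$. Second, there are only finitely many primes $q$ such that $g(q^e)\ne0$
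for some $e$. Indeed, infinitely many coprime prime powers at which $g$ has
the same sign would give infinitely many values of $g$ on $\cD$.

Now let $d\in\cD$, and let $D$ be a positive multiple of $ad$ that is
divisible by all these primes $q$. Take $u$ from Lemma \ref{lem:4.3}. By
Dirichlet's theorem there are arbitrarily large primes
$p\equiv u-a\pmod{D^2}$. For these, $p+a=dm$ with $(m,D)=1$, so $g(m)=0$.
Therefore $g(d)=g(p+a)=c'$. \qed

\section{Concluding remarks}\label{sec:8}

Taking logarithms gives the corresponding statements for positive
multiplicative functions. For example, if $G$ is positive and completely
multiplicative, and the ratios $G(p_{n+1}+1)/G(p_n+1)$ are bounded above,
then $G(n)=n^c$ for some real $c$.

Two refinements of the classical theory are not reached by our argument.
Wirsing \cite{WIR81} showed that a completely additive function with
$f(n+1)-f(n)=o(\log n)$ is a multiple of the logarithm. We do not know
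whether $\Delta_n=o(\log p_n)$ has the same consequence when $a=1$.
Hildebrand \cite{HIL88} showed that in Erd\H os's theorem it suffices to
have $f(n+1)-f(n)\to0$ along a set of density one. The analogue for shifted
primes, applied to the indicator function of the multiples of $3$, would
imply that $p_{n+1}\not\equiv p_n\pmod3$ for a set of $n$ of positive upper
density. We know of no proof even of this special case.

\end{document}
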